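\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cN}{\mathcal{N}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{frontmatter}

\title{Worldline Monte Carlo in quantum mechanics with an optimal time window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Worldline Monte Carlo estimates the Euclidean propagator from trajectories generated without reference to the potential. Its accuracy is lost at large times through ``undersampling''. We prove that the usable time window grows only logarithmically with the number of trajectories, even if they are generated in a harmonic background. We then replace the independent trajectories by a sparse random network of short free trajectories, which is still generated directly and independently of the potential. With $\cN$ evaluations of the potential, the relative error of the propagator at time $t$ is $O(t/\sqrt{\cN})$, so the window widens from order $\ln\cN$ to order $\sqrt{\cN}$. Every energy level below the continuum is obtained with error $O(\cN^{-1/2})$, with no symmetry assumption and no time discretisation error. The results cover harmonic and anharmonic oscillators, the P\"oschl-Teller and delta-function potentials, and the three-dimensional Coulomb and Yukawa interactions of any number of particles. For rough potentials, no algorithm based on point values of the potential can improve on these rates for the propagator and the ground state energy, even if it adapts to the potential.
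\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

The bound state energies of a quantum system govern the decay of its Euclidean propagator. A numerical path integral is therefore useful for spectroscopy only as far as it stays accurate at large propagation times.

In the 1990s Nieuwenhuis and Tjon \cite{NT} evaluated particle path integrals by Monte Carlo methods in order to study relativistic bound states. Gies and Langfeld \cite{GL} later introduced \textit{worldline numerics}, in which the trajectories are drawn from the free action. In 2019 Edwards, Gerber, Schubert, Trejo, Tsiftsi and Weber \cite{EGSTTW} carried this method over to non-relativistic quantum mechanics. Their ensemble needs no thermalisation and serves for any potential, and they obtained good ground state energies for a range of systems. They also found two limitations. The estimate is reliable only in a finite \textit{compatibility window} of times, after which \textit{undersampling} sets in. Singular potentials, moreover, produce large outliers, which they treated by ``smoothing'' the discretised action.

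Later attempts to reach large times have given up the free ensemble. Ahumada and Edwards \cite{AE} lengthened the window by about an order of magnitude by generating the trajectories in a background potential tuned to the system. Kane, Edwards and Faulkner \cite{KEF} recently proposed sampling the full discretised action by event-chain Monte Carlo. Meanwhile the free ensemble has been extended to several particles \cite{Multi}.

We show here that the ensemble does not have to depend on the potential. Measuring cost by the mean number $\cN$ of evaluations of the potential, we prove the following.
\begin{enumerate}
\item With $N_l$ independent trajectories the window closes at $t\simeq(\ln N_l)/\gamma$. For the ensemble of \cite{EGSTTW}, $\gamma$ is the kinetic energy of the ground state. A harmonic background changes only the value of $\gamma$, unless it coincides with the potential.
\item A network of short free trajectories gives the propagator with relative error $O(t/\sqrt{\cN})$, for all $t$ up to order $\sqrt{\cN}$. The bound includes every systematic error.
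\item The same construction gives each level below the continuum with error $O(\cN^{-1/2})$.
\item The rates for the propagator and the ground state energy are optimal, on a class of bounded perturbations of the potential, among all randomised algorithms that use its point values.
\end{enumerate}

The closest rigorous results concern diffusion Monte Carlo, where walkers are resampled according to the potential. Whiteley, Kantas and Jasra \cite{WKJ} proved that its relative variance grows linearly in time under a multiplicative drift condition. Time-uniform bounds were obtained by Caffarel, Del Moral and de Montella \cite{CDM}, and very recently at the full Monte Carlo rate by Del Moral, Gerber and Jasra \cite{DGJ}. These last two works treat a discrete-time model with bounded weights and confining walker dynamics, and they leave the time-step error aside. Our bounds refer to the continuum propagator, allow attractive Coulomb singularities, and need neither resampling nor a guiding function. Green's function Monte Carlo \cite{KLV} also avoids a time-step error, but its sampling depends on the potential.

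Several of our ingredients are borrowed. Summing over all recombinations of sampled points is the idea of the stochastic mesh \cite{BG} and of product-form estimators \cite{KCJ}. Sen \cite{Sen} showed that a graph of bounded degree can stabilise a resampling particle filter, using a recursion for squared weights similar to ours. Unbiased estimators of exponentiated line integrals go back to Wagner \cite{Wagner}. Ours combine Poisson thinning \cite{BPR}, random truncation \cite{RG} and random time grids that favour short gaps \cite{AKH,DOW}. Randomised subspace iteration has been used for excited states of matrices in \cite{GWBW}. What is new is a potential-independent network whose cost is linear in its number of nodes, together with error bounds on unbounded space for singular potentials and a matching lower bound. The paper is analytical and reports no simulations.

In section \ref{sec:Euclid} we fix the assumptions and determine the window of the existing method. Section \ref{sec:network} constructs the network and bounds its error, and section \ref{sec:energies} extracts the energies. Sections \ref{sec:conf}, \ref{sec:delta} and \ref{sec:sing} supply the weights for confining, delta-function and singular potentials. Section \ref{sec:optimal} proves optimality and section \ref{sec:conc} concludes. Two longer proofs are given in the appendices.

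\section{The Euclidean propagator at large times}
\label{sec:Euclid}

Let $H=-\frac12\nabla^2+V$ on $\mathbb{R}^d$, with $\hbar=1$ and the masses absorbed into the coordinates. The kernel of $\e^{-tH}$ is
\begin{equation}
\label{eq:FK}
K(x,y;t)=K_0(x,y;t)\,\E\,\e^{-t\int_0^1du\,V(x(u))},\qquad x(u)=y+(x-y)u+\sqrt t\,q(u).
\end{equation}
Here $K_0(x,y;t)=(2\pi t)^{-d/2}\e^{-(x-y)^2/2t}$, and the unit loop $q$ is a standard Brownian bridge. The endpoints $x,y$ are arbitrary but fixed. The letters $c,C$ denote positive constants that may change from line to line. They never depend on the propagation time or on the size of the ensemble.

We consider potentials $V=U+V_1$. The confining part $U$ is either zero, or continuous with
\begin{equation}
\label{eq:U}
c|z|^p\le U(z)\le C(1+|z|^p)\qquad\text{for some }p>0 .
\end{equation}
The remainder may be singular, subject to
\begin{equation}
\label{eq:V1}
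\sup_{z'}\int dz\,K_0(z,z';s)\,V_1(z)^2\le A\,s^{-3/2},\qquad 0<s\le2 .
\end{equation}
Bounded functions satisfy \eqref{eq:V1}. So does $f(\Pi z)$, where $\Pi$ is a linear map onto $\mathbb{R}^{d'}$, $d'\le3$ and $f\in L^2(\mathbb{R}^{d'})$, because the Gaussian density of $\Pi z$ is at most $Cs^{-d'/2}$. Finite sums of such terms include all Coulomb and Yukawa interactions between particles in three dimensions.

By the Cauchy-Schwarz inequality, \eqref{eq:V1} puts $V_1$ in the Kato class. Hence \eqref{eq:FK} holds and $K$ is symmetric, continuous and strictly positive \cite{Simon}.

We assume that the bottom $E_0$ of the spectrum is an isolated eigenvalue. It is then simple, with eigenfunction $\psi_0>0$. We write $E_0<E_1\le E_2\le\dots$ for the min-max values of $H$. Those below the continuum are eigenvalues, with real orthonormal eigenfunctions $\psi_i$.

Fix a duration $\tau\le1$ and consider times $t=n\tau$. We never take the limit $\tau\to0$. Put
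\begin{equation}
T=\e^{-\tau(H-E_0)},\qquad \lambda_i=\e^{-\tau(E_i-E_0)},
\end{equation}
so that $T^n(x,y)=\e^{tE_0}K(x,y;t)$. The following facts are proved in \ref{app:kernel}.

\begin{lemma}
\label{lem:kernel}
Suppose $E_{r-1}<E_r$, as is always the case for $r=1$. There is $a>0$ such that for all $l\ge1$
\begin{gather}
T^l(z,z')=\sum_{i<r}\lambda_i^l\psi_i(z)\psi_i(z')+R_l(z,z'),\qquad
|R_l(z,z')|+\|R_l(z,\cdot)\|_2\le C\lambda_r^l, \label{eq:spec}\\
T^l(y,z)\le C\e^{-a|z|},\qquad |\psi_i(z)|\le C\e^{-a|z|}\quad(i<r). \label{eq:decay}
\end{gather}
Moreover $T^l(z,z')\le C$ everywhere, and $T^l(x,y)\ge c$.
\end{lemma}

\begin{lemma}
\label{lem:lln}
Let $\mathbb{Q}$ be the normalised measure on paths from $y$ to $x$ in time $t$, weighted with the full action. Let $f$ be bounded, or equal to $V$ plus a polynomial. As $n\to\infty$, the time average of $f$ along the path tends to $\int f\psi_0^2$ in $\mathbb{Q}$-probability.
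\end{lemma}

\subsection{Size of the compatibility window}

Let $\mathbb{P}$ be the normalised path measure in the background $\frac12\Omega^2z^2$, and let $K_\Omega$ be its kernel. The estimate $K_{\rm ind}$ is the average of
\[
K_\Omega(x,y;t)\,\exp\Big(-t\int_0^1du\,\big[V(x(u))-\tfrac12\Omega^2x(u)^2\big]\Big)
\]
over $N_l$ independent paths drawn from $\mathbb{P}$, with the line integral taken exactly. For $\Omega=0$ this is the method of \cite{EGSTTW}. For $\Omega>0$ it is the potential subtraction scheme of \cite{AE}. Define
\begin{equation}
\label{eq:gamma}
\gamma=\frac12\int dz\,\big(|\nabla\psi_0|^2+\Omega^2z^2\psi_0^2\big)-\frac{d\,\Omega}{2}.
\end{equation}
By the variational principle, $\gamma>0$ unless $V$ equals the background up to a constant.

\begin{proposition}
\label{prop:window}
Let $t\to\infty$ with $t^{-1}\ln N_l\to b$. Then $K_{\rm ind}/K$ tends in probability to $1$ if $b>\gamma$, and to $0$ if $b<\gamma$.
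\end{proposition}

\begin{proof}
We use the truncation argument of Chatterjee and Diaconis \cite{CD}. The ratio $K_{\rm ind}/K$ is the sample mean of $J=d\mathbb{Q}/d\mathbb{P}$. We have $t^{-1}\ln K\to-E_0$ and $t^{-1}\ln K_\Omega\to-d\Omega/2$. Lemma \ref{lem:lln} therefore gives $t^{-1}\ln J\to\gamma$ in $\mathbb{Q}$-probability. Put $\theta=(b+\gamma)/2$ and $\mathcal{A}=\{J>\e^{\theta t}\}$.

If $b<\gamma$, the probability that some sampled path lies in $\mathcal{A}$ is at most $N_l\e^{-\theta t}\to0$. The other paths contribute a non-negative amount with mean $\mathbb{Q}(\mathcal{A}^c)\to0$.

If $b>\gamma$, the paths in $\mathcal{A}$ contribute a non-negative amount with mean $\mathbb{Q}(\mathcal{A})\to0$. The rest has mean tending to $1$ and variance at most $\e^{\theta t}/N_l\to0$.
\end{proof}

For free loops and an oscillator of frequency $\omega$, $\gamma=d\omega/4$. With $d=\omega=1$ and $N_l$ between $10^4$ and $2\times10^4$, the threshold $(\ln N_l)/\gamma$ lies between about $37$ and $40$. The deviation reported in \cite{EGSTTW} begins at $t\approx35$--$40$.

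For the Coulomb potential $-\alpha/|z|$ in three dimensions, $\gamma=\frac12\alpha^2+\frac32\Omega^2/\alpha^2-\frac32\Omega$, whose minimum is $\alpha^2/8$. Asymptotically, the best harmonic background thus lengthens the window by a factor of four.

\section{Worldline Monte Carlo on a network}
\label{sec:network}

Proposition \ref{prop:window} calls for exponentially many trajectories. We obtain them by letting short segments branch and rejoin, so that each segment belongs to many trajectories.

The potential enters only through a random \textit{weight} $w(z',z)$ attached to a segment of duration $\tau$ from $z$ to $z'$. We require, for all $z,z'$,
\begin{equation}
\label{eq:W}
\E\,w(z',z)=\frac{K(z',z;\tau)}{K_0(z',z;\tau)},\qquad \E\,w(z',z)^2\le M<\infty .
\end{equation}
In sections \ref{sec:conf}--\ref{sec:sing} we construct such weights for all our potentials. They use on average at most $2+3\tau/2$ points per segment, and these points are chosen without reference to $V$.

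\subsection{Numerical implementation}
\label{sec:impl}

Divide space into cubes $Q_{\bf c}=h({\bf c}+[0,1)^d)$, with ${\bf c}\in\mathbb{Z}^d$ and $h=\sqrt\tau/d$. The cubes only organise the sampling, and positions remain continuous. Given an integer $N$, let $B$ be the union of the cubes with $h|{\bf c}|\le N^{1/(2d+2)}$, and put
\[
N_{\bf c}=\big\lceil Nh^d(1+h|{\bf c}|)^{-d-1}\big\rceil,\qquad P_{\bf c}(z)=\int_{Q_{\bf c}}dz'\,K_0(z',z;\tau).
\]
The probability $P_{\bf c}$ is a product of differences of error functions. For an integer branching number $k$ and $n\ge2$, the network is generated as follows, with all draws independent.
\begin{enumerate}
\item Layer $0$ consists of $N$ nodes, all placed at $y$.
\item Each layer $j=1,\dots,n-1$ has $N_{\bf c}$ nodes distributed uniformly in each cube $Q_{\bf c}\subset B$. We write $X_a$ for the position of node $a$.
\item For each node $a$ of the layers $0,\dots,n-2$, do the following $k$ times. Take a free Gaussian step of duration $\tau$ from $X_a$. If it lands in a cube of $B$, link $a$ to a uniformly chosen node of that cube in the next layer. Otherwise make no link.
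\item Link each node of layer $n-1$ to $x$.
\item Give each link its own unit loop and the other random numbers needed for its weight.
\end{enumerate}
None of these steps involves the potential.

To evaluate the propagator for a given $V$, assign the amplitude $\mu_0(a)=1/N$ to the nodes of layer $0$ and sweep once through the layers:
\begin{align}
\mu_{j+1}(b)&=\sum_{\text{links }a\to b}\mu_j(a)\,\frac{h^d\,K_0(X_b,X_a;\tau)}{k\,P_{{\bf c}(b)}(X_a)}\,w(X_b,X_a), \label{eq:sweep}\\
\widehat K(x,y;n\tau)&=\sum_a\mu_{n-1}(a)\,K_0(x,X_a;\tau)\,w(x,X_a). \label{eq:Khat}
\end{align}
Here ${\bf c}(b)$ labels the cube of $b$. This sums over all trajectories through the network. Each layer has $O(N)$ nodes, so the mean number of operations and of potential evaluations is $O(knN)$. Only two layers need be stored at a time.

\subsection{Error of the kernel}

Our main result is the following bound.

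\begin{theorem}
\label{thm:kernel}
Assume \eqref{eq:W} and let $k>3M\e^{2\tau E_0}$. There is a constant $C$ such that, for all $n\ge2$ and $N\ge Cn$,
\begin{equation}
\label{eq:main}
\E\left(\frac{\widehat K(x,y;n\tau)}{K(x,y;n\tau)}-1\right)^2\le\frac{Cn}{N}.
\end{equation}
In particular, a relative root mean square error $\varepsilon\le1$ at time $t$ costs $\cN=O(t^2/\varepsilon^2)$.
\end{theorem}

One network serves all potentials that satisfy the inequality on $k$. The constant in \eqref{eq:main} does not grow with $k$. Letting $k$ increase arbitrarily slowly with $N$ therefore gives a single sequence of networks that works for every admissible potential.

In the proofs we multiply each weight by $\e^{\tau E_0}$, which turns $K$ into $T$ and $\widehat K$ into $\widehat T=\e^{tE_0}\widehat K$. Put $\rho=3M\e^{2\tau E_0}/k$. Let $v(z)=h^d/N_{\bf c}$ be the volume per node for $z\in Q_{\bf c}\subset B$, and let $v=0$ outside $B$. By construction,
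\begin{equation}
\label{eq:v}
v(z)\le \frac{C(1+|z|)^{d+1}}{N},\qquad \delta:=\sup v\le CN^{-1/2}.
\end{equation}
For any real amplitudes $\mu$ on a layer, define
\begin{gather*}
\mu[f]=\sum_a\mu(a)f(X_a),\qquad |\mu|^2=\sum_a\mu(a)^2,\\
g(z)=\mu[T(\cdot,z)],\qquad \sigma(\mu)=\rho|\mu|^2+\int v\,g^2 .
\end{gather*}
Thus $g$ is the exact evolution of $\mu$ over one step. The two terms of $\sigma$ measure the noise from the links and from the positions of the nodes.

\begin{lemma}
\label{lem:step}
Let $\mu'$ be obtained from $\mu$ by one step of \eqref{eq:sweep}. Let $f$ be a bounded function with values in $\mathbb{R}$ or in a Hilbert space. Conditionally on everything up to the layer of $\mu$,
\begin{equation}
\E\,\mu'[f]=\int_B g f,\qquad \Var\mu'[f]\le\sigma(\mu)\sup_z\|f(z)\|^2,\qquad \E|\mu'|^2\le\sigma(\mu).
\end{equation}
\end{lemma}

\begin{proof}
Condition also on the positions of the new nodes. Each of the $k$ attempts from $a$ reaches $b$ with probability $P_{{\bf c}(b)}(X_a)/N_{{\bf c}(b)}$. The conditional mean of $\mu'(b)$ is therefore $v(X_b)g(X_b)$. Averaging over the positions gives the first identity, and also
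\begin{equation}
\label{eq:nodes}
\sum_b\E\big(v(X_b)g(X_b)\big)^2=\int v\,g^2 .
\end{equation}

Next consider the factor multiplying $\mu(a)$ in \eqref{eq:sweep}. Its mean square, summed over the $k$ attempts from $a$, is at most
\begin{equation}
\label{eq:links}
\frac{M\e^{2\tau E_0}}{k}\sum_{\bf c}\frac{h^d\int_{Q_{\bf c}}K_0(\cdot,X_a;\tau)^2}{P_{\bf c}(X_a)}
\le\frac{M\e^{2\tau E_0}}{k}\sum_{\bf c}h^d\sup_{Q_{\bf c}}K_0(\cdot,X_a;\tau)\le\rho .
\end{equation}
For the last step, note that the sum factorises over the coordinates. Each factor exceeds $1$ by at most $h$ times the total variation of the one-dimensional Gaussian, and $(1+2h/\sqrt{2\pi\tau})^d<3$.

Given the positions, the attempts are independent. By \eqref{eq:links}, the conditional variance of $\mu'[f]$ is on average at most $\rho|\mu|^2\sup\|f\|^2$. The positions are independent too, so by \eqref{eq:nodes} the variance of its conditional mean is at most $\sup\|f\|^2\int vg^2$. Adding these gives the second claim.

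For the third claim, the conditional variances of the $\mu'(b)$ sum on average to at most $\rho|\mu|^2$. Their squared conditional means contribute \eqref{eq:nodes}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Write $g_j$ for the function $g$ belonging to $\mu_j$. Put $\sigma_j=\E\,\sigma(\mu_j)$ and $\sigma_{-1}=1/N$. These numbers are finite, and $\E|\mu_j|^2\le\sigma_{j-1}$.

Let $T_B^{(l)}=T(1_BT)^{l-1}$, so that $0\le T_B^{(l)}\le T^l$ pointwise. By Lemma \ref{lem:step}, the sequence
\begin{equation}
\label{eq:mart}
\mu_i\big[T_B^{(j+1-i)}(\cdot,z)\big],\qquad i=0,\dots,j,
\end{equation}
is a martingale that starts at $T_B^{(j+1)}(y,z)$ and ends at $g_j(z)$. Regard it as taking values in $L^2(v\,dz)$. Its increments are orthogonal, so
\[
\E\int v\,g_j^2\le\int dz\,v(z)\,T^{j+1}(y,z)^2+\sum_{i=0}^{j-1}\sigma_i\,\sup_{z'}\int dz\,v(z)\,T^{j-i}(z',z)^2 .
\]
The first term is at most $C/N$, by \eqref{eq:decay} and \eqref{eq:v}. For the others, \eqref{eq:spec} with $r=1$ gives
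\[
\int dz\,v(z)\,T^l(z',z)^2\le2\psi_0(z')^2\int v\psi_0^2+2\delta\|R_l(z',\cdot)\|_2^2\le \frac CN+C\delta\lambda_1^{2l}.
\]
Consequently
\[
\sigma_j\le\rho\,\sigma_{j-1}+\frac CN+C\sum_{i=0}^{j-1}\sigma_i\Big(\frac1N+\delta\lambda_1^{2(j-i)}\Big).
\]
Sum this over $j$ and put $S=\sum_{j=0}^{n-2}\sigma_j$. Since $\lambda_1<1$,
\[
(1-\rho)S\le\frac{Cn}{N}+C\Big(\frac nN+\delta\Big)S .
\]
Here $\rho<1$. If $N/n$ is large enough, the last term can be absorbed on the left, and then $S\le Cn/N$.

Given layer $n-1$, the estimate $\widehat T$ has mean $g_{n-1}(x)$ and variance at most $C|\mu_{n-1}|^2$. Apply \eqref{eq:mart} with $j=n-1$ and $z=x$, and use $T^l\le C$. This yields
\[
\E\,\widehat T=T_B^{(n)}(y,x),\qquad \Var\widehat T\le CS\le Cn/N .
\]

The only bias comes from paths that lie outside $B$ at one of the layers:
\[
0\le T^n(y,x)-T_B^{(n)}(y,x)\le\sum_{j=1}^{n-1}\int_{B^c}dz\,T^j(y,z)T^{n-j}(z,x)\le Cn\exp\big(-cN^{1/(2d+2)}\big).
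\]
As $n\le N$, its square is at most $Cn/N$. Dividing by $T^n(x,y)^2\ge c$ completes the proof.
\end{proof}

\section{Bound state energies}
\label{sec:energies}

\subsection{Ground state energy}

No fit over a window is needed. Choose a small $\epsilon>0$, take $n=\lfloor\epsilon N\rfloor$ and put
\begin{equation}
\widehat E_0=-\frac1t\ln\big|\widehat K(x,y;t)\big| .
\end{equation}
By Theorem \ref{thm:kernel} and Chebyshev's inequality, $|\widehat K/K-1|\le\frac12$ with probability at least $1-C\epsilon$. Lemma \ref{lem:kernel} gives $|\ln K+tE_0|\le C$, and the cost is $\cN\le C\epsilon N^2$. With probability at least $1-C\epsilon$ we therefore have
\begin{equation}
\label{eq:E0}
|\widehat E_0-E_0|\le\frac Ct\le\frac{C'}{\sqrt{\epsilon\,\cN}} .
\end{equation}

\subsection{Excited states}

In \cite{EGSTTW} the first excited state was reached by a parity projection. The network gives every level without any symmetry.

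Suppose $E_{r-1}<E_r$. Choose points $y_1,\dots,y_r$ and $x_1,\dots,x_r$ for which the matrices $\psi_i(y_a)$ and $\psi_i(x_b)$, $0\le i<r$, are invertible. Such points exist because the $\psi_i$ are linearly independent. Put $N$ nodes at each $y_a$ in layer $0$, and link the last layer to each $x_b$. Compute all the $\widehat K(x_b,y_a;t)$ on this \textit{one} network, and set
\begin{equation}
\label{eq:det}
\widehat\Sigma_r=-\frac1t\ln\Big|\det\big[\widehat K(x_b,y_a;t)\big]_{a,b=1}^r\Big| .
\end{equation}

\begin{theorem}
\label{thm:excited}
Assume \eqref{eq:W} and let $k>3M\e^{2\tau E_{r-1}}$. There is a constant $C$ such that, for $0<\epsilon<1/C$, $N\ge N_0(\epsilon)$ and $n=\lfloor\epsilon N\rfloor$,
\[
\big|\widehat\Sigma_r-(E_0+\dots+E_{r-1})\big|\le\frac Ct=O\big((\epsilon\,\cN)^{-1/2}\big)
\]
with probability at least $1-C\epsilon$.
\end{theorem}

The proof is in \ref{app:excited}. The difference of $\widehat\Sigma_r$ between consecutive admissible values of $r$, divided by the multiplicity, gives each level below the continuum.

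For $r>1$ the determinant is exponentially smaller than the individual terms in its expansion. It can still be estimated because all entries share the same network, so that their errors cancel. In finite precision one should orthonormalise the $r$ amplitude vectors after each layer and accumulate the logarithms of the determinants removed. This leaves \eqref{eq:det} unchanged.

\section{Confining potentials}
\label{sec:conf}

It remains to construct weights obeying \eqref{eq:W}. In the next three sections, $x(u)=z+(z'-z)u+\sqrt\tau\,q(u)$ is a single segment and $Z=\sqrt\tau\max_u|q(u)|$. The loop is needed only at finitely many random times. It is generated exactly there by sampling an open Brownian path and closing it with a linear shift, as in the LSOL algorithm of \cite{EGSTTW}.

For $U$ as in \eqref{eq:U}, which includes the harmonic and quartic oscillators, we proceed as follows.
\begin{enumerate}
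\item Draw an integer $L\ge0$ with $\Pr(L\ge l)=4^{-l}$.
\item Take a Poisson process of intensity $\tau$ on $[0,1]\times[0,\infty)$. Put $\chi_l=1$ if none of its points lies below the graph of $u\mapsto\min(U(x(u)),2^l)$, and $\chi_l=0$ otherwise.
\item Set
\begin{equation}
w_U=\chi_0+\sum_{l=1}^L4^l(\chi_l-\chi_{l-1}).
\end{equation}
\end{enumerate}
Only the points below height $2^L$ have to be generated, and their mean number is $3\tau/2$. We claim that, uniformly in $z$ and $z'$,
\begin{equation}
\label{eq:wU}
\E[w_U\,|\,q]=\e^{-\tau\int_0^1du\,U(x(u))},\qquad \E[w_U^2\,|\,q]\le C(1+Z)^{2p}.
\end{equation}

The sequence $\chi_l$ is non-increasing, and $\E[\chi_l|q]=\exp(-\tau\int\min(U,2^l))$. The first identity follows by telescoping.

For the second, let $\pi_l=\Pr(\chi_l\ne\chi_{l-1}\,|\,q)$. At most one difference is non-zero, so $\sum_l\pi_l\le1$ and $\E[w_U^2|q]\le1+\sum_l4^l\pi_l$. Fix a large constant $C_1$. The terms with $2^l\le C_1(1+Z)^p$ sum to at most $C_1^2(1+Z)^{2p}$.

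For any other $l$, $\pi_l$ vanishes unless $U>2^{l-1}$ somewhere on the segment. In that case put $D=\max(|z|,|z'|)$. Since $|x(u)|\le D+Z$, the upper bound in \eqref{eq:U} forces $D\ge3Z$ and $D^p\ge c\,2^l$. On the sixth of the segment next to the more distant endpoint we then have $|x(u)|\ge 2D/3-Z\ge D/3$. The lower bound in \eqref{eq:U} gives $\pi_l\le\E[\chi_{l-1}|q]\le\exp(-c\tau2^l)$. These terms sum to a constant, which proves \eqref{eq:wU}.

\section{Delta-function potential}
\label{sec:delta}

For $V=-\alpha\delta(z)$ in one dimension, with $\alpha>0$, the line integral is $-\alpha$ times the local time $\ell$ of the segment at the origin. Its law is known \cite{BS}:
\[
\Pr(\ell>s)=\exp\Big(-\frac{(|z|+|z'|+s)^2-(z-z')^2}{2\tau}\Big),\qquad s\ge0 .
\]
With a standard exponential variable $\zeta$ we may therefore take
\begin{equation}
w=\e^{\alpha\ell},\qquad \ell=\max\Big(0,\sqrt{(z-z')^2+2\tau\zeta}-|z|-|z'|\Big).
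\end{equation}
This weight is unbiased. Since $\ell\le\sqrt{2\tau\zeta}$, condition \eqref{eq:W} holds with $M=\E\,\e^{2\alpha\sqrt{2\tau\zeta}}<\infty$.

The proofs of Lemma \ref{lem:kernel} and of Theorems \ref{thm:kernel} and \ref{thm:excited} use only \eqref{eq:W}, the spectral gap, and the symmetry, continuity and positivity of $K$. They therefore cover this potential too.

\section{Singular potentials}
\label{sec:sing}

\subsection{Divergence of the smoothed weight}

The time-sliced Coulomb path integral is known to collapse onto the singularity \cite{Kleinert}. The smoothing of \cite{EGSTTW} integrates the potential along the chords between the points of a loop with $N_p$ steps, but this does not remove the collapse.

To see this, let $N_p\ge3$. With probability at least $c\epsilon^{2d}$, two consecutive interior points lie within a small distance $\epsilon$ of the origin. The chord between them then does so too. The mean of the smoothed weight is thus at least
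\[
c\,\epsilon^{2d}\exp\Big(\frac{\alpha t}{N_p\,\epsilon}\Big)
\]
for every small $\epsilon$, and so it is infinite. At fixed $N_p$ the estimate diverges almost surely as $N_l\to\infty$. The same argument applies to the Yukawa potential. The responsible events are very rare, so this does not contradict the numbers found in \cite{EGSTTW}. It does mean that \eqref{eq:W} requires a different weight.

\subsection{Unbiased weight with finite variance}

We sample one term of the Dyson series in $V_1$.
\begin{enumerate}
\item Draw an order $\nu\ge1$ with probability $2^{-\nu}$. Its mean is $2$.
\item Draw times $0=u_0<u_1<\dots<u_{\nu+1}=1$ whose gaps $\Delta_j=u_{j+1}-u_j$ have the Dirichlet density
\[
D_\nu(\Delta)=\frac{\Gamma\big(\frac{\nu+1}4\big)}{\Gamma\big(\frac14\big)^{\nu+1}}\prod_{j=0}^\nu\Delta_j^{-3/4}.
\]
\item Set
\begin{equation}
\label{eq:w}
w=w_U\,(1+\xi),\qquad \xi=\frac{(-2\tau)^\nu}{D_\nu(\Delta)}\prod_{j=1}^\nu V_1(x(u_j)).
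\end{equation}
\end{enumerate}
The factors $w_U$ and $\xi$ use the same loop and otherwise independent random numbers. If $U=0$ we take $w_U=1$ and $p=0$. Short gaps are sampled often and hence carry small weights, which compensates for repeated visits to a singularity.

\begin{proposition}
\label{prop:weight}
Under \eqref{eq:U} and \eqref{eq:V1}, the weight \eqref{eq:w} satisfies \eqref{eq:W}.
\end{proposition}

\begin{proof}
Fix $\nu$ and the times, and put $z_j=\sqrt\tau\,q(u_j)$, so that $z_0=z_{\nu+1}=0$. The joint density of $z_1,\dots,z_\nu$ is
\[
K_0(0,0;\tau)^{-1}\prod_{j=0}^\nu K_0(z_{j+1},z_j;\tau\Delta_j).
\]
Given these points, the loop consists of $\nu+1$ bridges of duration at most $1$. Hence
\[
\E\big[(1+Z)^{2p}\,\big|\,z_1,\dots,z_\nu\big]\le C(\nu+1)\prod_{j=0}^\nu(1+|z_{j+1}-z_j|)^{2p}.
\]
We absorb these factors into the Gaussians, using $(1+|z|)^{2p}K_0(z,0;s)\le CK_0(z,0;2s)$ for $s\le1$.

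Let $j_*$ label the largest gap, so that $\Delta_{j_*}\ge1/(\nu+1)$. Its Gaussian is at most $(\nu+1)^{d/2}K_0(0,0;\tau)$, and replacing it by this bound cuts the chain in two. Now integrate the points one at a time, moving outwards from the cut. Each integration involves one Gaussian and one translate of $V_1^2$, so \eqref{eq:V1} applies. Uniformly in the endpoints,
\[
\E\Big[(1+Z)^{2p}\prod_{j=1}^\nu V_1(x(u_j))^2\Big]\le (CA)^\nu\prod_{j\ne j_*}(\tau\Delta_j)^{-3/2}\le (CA\tau^{-3/2})^\nu\prod_{j=0}^\nu\Delta_j^{-3/2}.
\]
Multiply by $2^\nu\tau^{2\nu}/D_\nu$, integrate over the gaps and sum over $\nu$. The integrand is again proportional to $\prod_j\Delta_j^{-3/4}$, so
\begin{equation}
\label{eq:xi}
\E\big[(1+Z)^{2p}\xi^2\big]\le\sum_{\nu\ge1}\big(2CA\sqrt\tau\big)^\nu\,\frac{\Gamma\big(\frac14\big)^{2\nu+2}}{\Gamma\big(\frac{\nu+1}4\big)^2}<\infty .
\end{equation}
Given $q$, the factors $w_U$ and $\xi$ are independent. All moments of $Z$ are finite, so \eqref{eq:wU} and \eqref{eq:xi} bound $\E w^2$ uniformly.

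In particular $\xi$ is integrable, and Fubini's theorem gives
\[
\E[1+\xi\,|\,q]=\sum_{\nu\ge0}\frac1{\nu!}\Big(-\tau\int_0^1du\,V_1(x(u))\Big)^\nu=\e^{-\tau\int_0^1du\,V_1(x(u))}.
\]
Together with \eqref{eq:wU} and \eqref{eq:FK}, this shows that $w$ is unbiased.
\end{proof}

The endpoints may lie on a singularity, since $V$ is never evaluated there. For $U=0$ the constant in \eqref{eq:xi} is independent of $\tau$, so $M\to1$ for small $\tau$. The branching number $k=4$ therefore suffices for the P\"oschl-Teller, Coulomb and Yukawa potentials, provided $\tau$ is fixed small enough.

\section{Optimality}
\label{sec:optimal}

We now show that adapting the sampling to the potential cannot improve the rates. Fix $V$ as in section \ref{sec:Euclid} and a unit cube $\mathcal{C}$, and put $\eta=(E_1-E_0)/2$. Let $\mathcal{V}$ be the class of potentials $V-\varphi$ with $\varphi$ measurable and $0\le\varphi\le\eta1_{\mathcal{C}}$.

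The bounds \eqref{eq:main} and \eqref{eq:E0} hold uniformly on $\mathcal{V}$, with one value of $k$. Indeed, $M$ is uniform, the ground state energy lies in $[E_0-\eta,E_0]$, and the gap is at least $\eta$. What remains is the lower bound on the kernel. The perturbed ground state $\psi_\varphi$ obeys $\langle\psi_\varphi|H|\psi_\varphi\rangle\le E_0+\eta$, so $\langle\psi_\varphi|\psi_0\rangle^2\ge\frac12$. Its integral over a fixed large ball is thus bounded below. Since $T_\varphi\ge\e^{-\tau\eta}T$ pointwise, so are $\psi_\varphi(x)$, $\psi_\varphi(y)$ and, by \eqref{eq:spec}, $T_\varphi^n(x,y)$.

\begin{theorem}
\label{thm:lower}
Consider a randomised algorithm that knows $V$ and, for each potential in $\mathcal{V}$, uses on average at most $\cN$ of its point values. Each point may be chosen in the light of earlier values.
\begin{enumerate}
\item Let $t=n\tau\ge C$ and $\varepsilon\le ct$. If for every potential in $\mathcal{V}$ the algorithm returns $\ln K(x,y;t)$ within $\varepsilon$ with probability at least $3/4$, then $\cN\ge c\,t^2/\varepsilon^2$.
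\item Let $\varepsilon\le c$. If it does the same for the ground state energy, then $\cN\ge c/\varepsilon^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use Bakhvalov's method of averaging over random inputs; see \cite{Novak}, and \cite{Kwas} for the complexity of path integrals at fixed time.

Let $F(b)$ be $\ln K(x,y;t)$ for the potential $V-b1_{\mathcal{C}}$. This function is convex, and $F'(0)$ is the mean time spent in $\mathcal{C}$ under $\mathbb{Q}$. By Lemma \ref{lem:lln}, $F'(b)\ge F'(0)\ge c_1t$ for $b\ge0$ and large $t$. Put $s=2\varepsilon/(c_1\eta t)$, which we may assume to be at most $\frac14$, and put $p_\pm=\frac12\pm s$. Then
\begin{equation}
\label{eq:sep}
F(\eta p_+)-F(\eta p_-)\ge4\varepsilon .
\end{equation}

Divide $\mathcal{C}$ into small equal cubes. On each, independently, let $\varphi=\eta$ with probability $p_\pm$ and $\varphi=0$ otherwise. A path that spends the times $\ell_i$ in these cubes gives a line integral of $\varphi$ with mean $\eta p_\pm\sum\ell_i$ and variance at most $\eta^2\sum\ell_i^2$. The occupation measure of a Brownian bridge has no atoms, so this variance tends to zero as the division is refined. By dominated convergence in \eqref{eq:FK}, $\ln K$ tends in probability to $F(\eta p_\pm)$.

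Stop the algorithm if it asks for more than $12\cN$ values. This happens with probability at most $1/12$. By \eqref{eq:sep}, the stopped algorithm tells $p_+$ from $p_-$ with probability at least $2/3-o(1)$ in either case. The two laws of its observations thus have total variation distance at least $1/3-o(1)$.

Each evaluation reveals at most one new Bernoulli variable. It adds at most $2s\ln\frac{1+2s}{1-2s}\le16s^2$ to the relative entropy of the two laws. Pinsker's inequality now gives $1/9\le96\,\cN s^2$, which is the first claim.

For the second, an estimate of the ground state energy within $\varepsilon$ gives $\ln K$ within $\varepsilon t+C$, uniformly on $\mathcal{V}$. Apply the first claim and let $t\to\infty$.
\end{proof}

\section{Conclusions}
\label{sec:conc}

Undersampling can be overcome without giving up the potential-independent ensemble of worldline Monte Carlo. Independent trajectories reach time $t$ at a cost of roughly $\e^{\gamma t}$, whereas a network of free segments reaches it at a cost of order $t^2$. The network also gives each bound state energy with an error of order $\cN^{-1/2}$, and it needs no extrapolation in the number of points per loop. In practice one proceeds as follows.
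\begin{enumerate}
\item Fix $\tau$ and $k$, and generate the network of section \ref{sec:impl} with $n$ a small fraction of $N$.
\item Evaluate the weights \eqref{eq:w} for the potential of interest.
\item Carry out the sweep \eqref{eq:sweep} from $r$ starting points.
\item Read off the propagator from \eqref{eq:Khat} and the energies from \eqref{eq:det}.
\end{enumerate}

These results have limits. We have not optimised the constants, which grow with the dimension and as the gap closes, and only simulations can show at what cost the network overtakes existing codes. Optimality refers to potentials without smoothness bounds; for smooth potentials in low dimension, deterministic methods can converge faster. Condition \eqref{eq:V1} excludes the $1/|z|$ singularity in two dimensions, and we have not imposed Fermi statistics. Finally, the sweep relies on the action being local in time, so the retarded interactions of the relativistic bound state problem will need a further idea.

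\appendix

\section{Bounds on the kernel}
\label{app:kernel}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
Condition \eqref{eq:W}, which was proved without this lemma, gives $T(z,z')\le b\,K_0(z,z';\tau)$ for some $b\ge1$. Hence $T(z,z')$ and $\|T(z,\cdot)\|_2$ are bounded, and so is $\psi_i=\lambda_i^{-1}T\psi_i$.

Let $P^\perp$ project onto the orthogonal complement of $\psi_0,\dots,\psi_{r-1}$, so that $\|TP^\perp\|=\lambda_r$. We have $R_l(z,\cdot)=T^{l-1}P^\perp T(z,\cdot)$ and, for $l\ge2$,
\[
R_l(z,z')=\big\langle T(z',\cdot),\,T^{l-2}P^\perp T(z,\cdot)\big\rangle .
\]
This proves \eqref{eq:spec} and $T^l\le C$. The numbers $T^l(x,y)$ are positive and tend to $\psi_0(x)\psi_0(y)>0$, so they are bounded below.

For \eqref{eq:decay} it is enough to consider large $|z|$. Put $l_0=\lceil\epsilon|z|\rceil$ with a small fixed $\epsilon$. For $l\le l_0$,
\[
T^l(y,z)\le b^lK_0(y,z;l\tau)\le Cb^{l_0}\e^{-(z-y)^2/2\tau l_0}\le C\e^{-|z|}.
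\]
For $l>l_0$, \eqref{eq:spec} with $r=1$ gives $T^l(y,z)\le T^{l_0}(y,z)+C\lambda_1^{l_0}$. This proves the first bound.

For the second, write \eqref{eq:spec} with $l=l_0$ at $r$ points $y_a$ for which the matrix $\psi_i(y_a)$ is invertible. Solving for $\psi_i(z)$ gives
\[
|\psi_i(z)|\le C\lambda_{r-1}^{-l_0}\big(\e^{-|z|}+\lambda_r^{l_0}\big),
\]
which decays exponentially if $\epsilon$ is small.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lln}]
Consider the stationary process with marginal density $\psi_0^2$ and transition density $\e^{sE_0}K(z',z;s)\psi_0(z')/\psi_0(z)$. It is ergodic because $E_0$ is simple. Also $\int|f|\psi_0^2<\infty$, by \eqref{eq:U}, \eqref{eq:V1} and \eqref{eq:decay}. For this process the claim is Birkhoff's ergodic theorem.

Let $z$ and $z'$ be the positions at the times $\tau$ and $t-\tau$. Under $\mathbb{Q}$, the part of the path between these times has the density
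\[
\frac{T(y,z)\,T(z',x)}{\psi_0(z)\,\psi_0(z')\,T^n(x,y)}
\]
relative to the stationary process. For $|z|,|z'|\le R$ this is bounded uniformly in $n$. Furthermore $\mathbb{Q}(|z|>R)\le C\int_{|z|>R}T(y,z)\,dz$, which is uniformly small for large $R$, and likewise for $z'$. The convergence therefore carries over to this part of the path.

The laws of the first and last segments are dominated by fixed finite measures, under which the line integral of $|f|$ is finite almost everywhere. Their contributions to the time average tend to zero in probability.
\end{proof}

\section{Determinant estimate for the excited states}
\label{app:excited}

Here we prove Theorem \ref{thm:excited}. Let $\Psi=(\psi_0,\dots,\psi_{r-1})^{\sf T}$ and $\Lambda={\rm diag}(\lambda_0,\dots,\lambda_{r-1})$. The condition on $k$ says that $\rho<\lambda_{r-1}^2$. We can therefore fix $0<\eta\le\lambda_{r-1}/2$ such that $\kappa=(\lambda_{r-1}-\eta)^{-2}$ obeys
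\[
\kappa\rho<1,\qquad\kappa\lambda_r^2<1 .
\]
Amplitudes are now columns with $r$ components, one for each starting point. Squared norms, and $\sigma$, are summed over components. By \eqref{eq:decay}, $\beta=\|1_{B^c}\Psi\|_2$ decays faster than any power of $N$.

\subsection{Normalisation}

For the purpose of the proof, we multiply the amplitudes on each layer by an $r\times r$ matrix so that $\mu_j[\Psi^{\sf T}]$ is the identity. On layer $0$ this matrix is $Y^{-1}$, where $Y_{ai}=\psi_i(y_a)$. With this normalisation
\[
g_j=\Lambda\Psi+g_j^\perp,\qquad g_j^\perp=P^\perp g_j .
\]
Let $\mu'$ be the result of one step of the sweep from $\mu_j$, and define $\Xi_j$ by $\mu'[\Psi^{\sf T}]=\Lambda+\Xi_j$.

If $\|\Xi_j\|\le\eta$, put $\mu_{j+1}=(\Lambda+\Xi_j)^{-1}\mu'$. This inverse has operator norm at most $\sqrt\kappa$. Otherwise we \textit{stop}, and set all later amplitudes, $g^\perp$ and $\Xi$ to zero.

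The sweep is linear. If no stop occurs, we therefore have
\begin{equation}
\label{eq:factor}
\det\widehat T=\det Y\,\prod_{j=0}^{n-2}\det(\Lambda+\Xi_j)\;\det G,
\end{equation}
where $G$ is the matrix obtained by applying the final step \eqref{eq:Khat} to $\mu_{n-1}$.

\subsection{Second moments}

Put $\sigma_j=\E\,\sigma(\mu_j)$ and $e_j=\E\|g_j^\perp\|_2^2$. Initially $|\mu_0|^2\le C/N$ and $e_0\le C$. Lemma \ref{lem:step}, together with \eqref{eq:decay} and \eqref{eq:v}, gives
\begin{equation}
\label{eq:rec1}
\E|\mu_{j+1}|^2\le\kappa\sigma_j,\qquad \sigma_j\le\rho\,\E|\mu_j|^2+\frac CN+2\delta e_j .
\end{equation}

Next, $g_{j+1}^\perp(z)=(\Lambda+\Xi_j)^{-1}\mu'[R_1(\cdot,z)]$ unless we stop. As an element of $L^2$, $\mu'[R_1]$ has the conditional mean $TP^\perp(1_Bg_j)$, whose norm is at most $\lambda_r(\|g_j^\perp\|_2+\beta)$. Its conditional variance is at most $C\sigma(\mu_j)$. Hence, for a fixed $\vartheta$ with $\kappa\lambda_r^2<\vartheta<1$,
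\begin{equation}
\label{eq:rec2}
e_{j+1}\le\vartheta e_j+C\sigma_j+C\beta^2 .
\end{equation}
The function $R_1(\cdot,x_b)$ is bounded, square integrable and orthogonal to $\Psi$. The same argument at the single point $x_b$ therefore gives
\begin{equation}
\label{eq:rec3}
\E|g_{j+1}^\perp(x_b)|^2\le C(e_j+\sigma_j+\beta^2).
\end{equation}

Let $S=\sum_{j\le n-2}\sigma_j$. Summing \eqref{eq:rec2} gives $\sum_{j\le n-2}e_j\le C(1+S)$. Summing \eqref{eq:rec1} then gives
\[
(1-\kappa\rho)S\le Cn/N+C\delta(1+S).
\]
For large $N$ it follows that $S\le C\epsilon$. Iterating \eqref{eq:rec2} also yields $e_{n-2}\le C\vartheta^{n-2}+CS+C\beta^2\le C\epsilon$.

\subsection{The determinant}

By Lemma \ref{lem:step}, $\Xi_j$ has conditional variance at most $C\sigma(\mu_j)$. Its conditional mean is $-\int_{B^c}g_j\Psi^{\sf T}$, of norm at most $C\beta(1+\|g_j^\perp\|_2)$. Thus $\sum_j\E\|\Xi_j\|^2\le C\epsilon$, and a stop has probability at most $C\epsilon$.

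For $\|\Xi_j\|\le\eta$ we have
\[
\big|\ln\det(\Lambda+\Xi_j)-\ln\det\Lambda-{\rm tr}\,\Lambda^{-1}\Xi_j\big|\le C\|\Xi_j\|^2 .
\]
The sum of the traces is a martingale of variance at most $C\epsilon$, plus a remainder whose mean modulus is at most $Cn\beta\le\epsilon$. By the Chebyshev and Markov inequalities, with probability at least $1-C\epsilon$ there is no stop and
\[
\Big|\sum_{j=0}^{n-2}\ln\det(\Lambda+\Xi_j)-(n-1)\ln\det\Lambda\Big|\le3 .
\]

Finally, column $b$ of $G$ has the conditional mean $\Lambda\Psi(x_b)+g_{n-1}^\perp(x_b)$ and conditional variance at most $C|\mu_{n-1}|^2$. By \eqref{eq:rec1} and \eqref{eq:rec3}, its mean square distance from $\Lambda\Psi(x_b)$, on the event of no stop, is at most $C\epsilon$. The matrix with columns $\Lambda\Psi(x_b)$ is invertible. So $c\le|\det G|\le C$ with probability at least $1-C\epsilon$.

Inserting these bounds into \eqref{eq:factor} gives $\big|\ln|\det\widehat T|-n\ln\det\Lambda\big|\le C$. Since $\det\widehat T=\e^{rtE_0}\det\widehat K$ and $n\ln\det\Lambda=-t\sum_{i<r}(E_i-E_0)$, this is the assertion of Theorem \ref{thm:excited}. \qed

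\begin{thebibliography}{99}
\bibitem{NT} T. Nieuwenhuis, J. A. Tjon, Phys. Rev. Lett. 77 (1996) 814.
\bibitem{GL} H. Gies, K. Langfeld, Nucl. Phys. B 613 (2001) 353.
\bibitem{EGSTTW} J. P. Edwards, U. Gerber, C. Schubert, M. A. Trejo, T. Tsiftsi, A. Weber, Applications of the worldline Monte Carlo formalism in quantum mechanics, arXiv:1903.00536.
\bibitem{AE} I. Ahumada, J. P. Edwards, Monte Carlo generation of localised particle trajectories, arXiv:2304.10518.
\bibitem{KEF} R. Kane, J. P. Edwards, M. F. Faulkner, Event-chain Monte Carlo for path-integral quantum mechanics, arXiv:2612.29192.
\bibitem{Multi} I. Ahumada et al., Multi-particle quantum systems within the Worldline Monte Carlo formalism, arXiv:2512.24942.
\bibitem{WKJ} N. Whiteley, N. Kantas, A. Jasra, Linear variance bounds for particle approximations of time-homogeneous Feynman-Kac formulae, arXiv:1108.3988.
\bibitem{CDM} M. Caffarel, P. Del Moral, L. de Montella, On the mathematical foundations of diffusion Monte Carlo, arXiv:2402.04642.
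\bibitem{DGJ} P. Del Moral, M. Gerber, A. Jasra, A Lyapunov approach to uniform-in-time estimates for Feynman-Kac particle models, arXiv:2612.36283.
\bibitem{KLV} M. H. Kalos, D. Levesque, L. Verlet, Phys. Rev. A 9 (1974) 2178.
\bibitem{BG} M. Broadie, P. Glasserman, A stochastic mesh method for pricing high-dimensional American options, J. Comput. Finance 7 (2004) 35.
\bibitem{KCJ} J. Kuntz, F. R. Crucinio, A. M. Johansen, Product-form estimators: exploiting independence to scale up Monte Carlo, Stat. Comput. 32 (2022) 12.
\bibitem{Sen} D. Sen, Particle filter efficiency under limited communication, arXiv:1904.09623.
\bibitem{Wagner} W. Wagner, Unbiased Monte Carlo evaluation of certain functional integrals, J. Comput. Phys. 71 (1987) 21.
\bibitem{BPR} A. Beskos, O. Papaspiliopoulos, G. O. Roberts, Retrospective exact simulation of diffusion sample paths with applications, Bernoulli 12 (2006) 1077.
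\bibitem{RG} C.-H. Rhee, P. W. Glynn, Unbiased estimation with square root convergence for SDE models, Oper. Res. 63 (2015) 1026.
\bibitem{AKH} P. Andersson, A. Kohatsu-Higa, Unbiased simulation of stochastic differential equations using parametrix expansions, Bernoulli 23 (2017) 2028.
\bibitem{DOW} M. Doumbia, N. Oudjane, X. Warin, Unbiased Monte Carlo estimate of stochastic differential equations expectations, arXiv:1601.03139.
\bibitem{GWBW} S. M. Greene, R. J. Webber, T. C. Berkelbach, J. Weare, Approximating matrix eigenvalues by subspace iteration with repeated random sparsification, arXiv:2103.12109.
\bibitem{Simon} B. Simon, Schr\"odinger semigroups, Bull. Amer. Math. Soc. 7 (1982) 447.
\bibitem{CD} S. Chatterjee, P. Diaconis, The sample size required in importance sampling, Ann. Appl. Probab. 28 (2018) 1099.
\bibitem{BS} A. N. Borodin, P. Salminen, Handbook of Brownian Motion: Facts and Formulae, 2nd ed., Birkh\"auser, 2002.
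\bibitem{Kleinert} H. Kleinert, Path Integrals in Quantum Mechanics, Statistics, Polymer Physics, and Financial Markets, 5th ed., World Scientific, 2009.
\bibitem{Novak} E. Novak, Deterministic and Stochastic Error Bounds in Numerical Analysis, Lecture Notes in Mathematics 1349, Springer, 1988.
\bibitem{Kwas} M. Kwas, Complexity of multivariate Feynman-Kac path integration in randomized and quantum settings, arXiv:quant-ph/0410134.
\end{thebibliography}

\end{document}
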